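# Diffusion versus jamming in the low-lying spectrum of a kinetically constrained model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum of the constrained hopping model of Raj, Oganesyan and Scardicchio at every density $0<\rho<1$ and in every momentum sector, on the triangular ladder and on the triangular lattice. For $\rho\le 2/3$ the levels are asymptotically those of free bosons with the mean-field diffusion constant. For $\rho>2/3$ the unjammed sector also contains a dispersionless band of exponentially many levels of order $L^{-2}$, in which one pair of holes diffuses in a cavity of a jammed background. We find the edge and the entropy of this band exactly. In a window of densities the band lies below the first diffusive mode, so the mean-field formula for the gap is false there, although the diffusion constant keeps its mean-field value.

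## 1. Introduction

How long does a many-body system take to forget its initial state? If a conserved density is the only slow variable, the relaxation rate on a ring of length $L$ should be $D(2\pi/L)^2$, where $D$ is the diffusion constant. When the rate matrix is read as a quantum Hamiltonian, this relation lets one extract $D$ from an excitation gap. Kinetically constrained processes are a demanding test of it, because they have jammed configurations as well as diffusive ones.

Raj, Oganesyan and Scardicchio [1] studied such a process on a triangular ladder. They obtained $D=3(1-\rho)$ in mean-field theory, compared it with the lowest level at momentum $2\pi/L$, and asked whether it is exact. They also computed the entropy of jammed configurations and the diffusion constant $3/8$ of a pair of holes, the *doublon*. McRoberts, Oganesyan and Scardicchio [2] later argued diagrammatically that the transport coefficient is not renormalized, and found $D=\frac32(1-\rho)$ on the triangular lattice. At momentum $2\pi m/L$, the diffusion cascade [3, 4] predicts a lowest level proportional to $|m|$.

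Rigorous work on related models includes hydrodynamic limits [6] and gap bounds of order $L^{-2}$, both with reservoirs [5, 8] and in closed systems [6–8]. These bounds do not identify the constant.

Here we find the limit of each low-lying level. On the ladder, the gap of the unjammed sector obeys

$$
\lim_{L\to\infty}\frac{\mathrm{gap}}{(2\pi/L)^2}=
\begin{cases}
3(1-\rho), & \rho\le 2/3,\\[4pt]
\min\left\{3(1-\rho),\ \dfrac{3}{32\,(3\rho-2)^2}\right\}, & \rho>2/3,
\end{cases}
\tag{1}
$$

and so does the lowest level at momentum $2\pi/L$. Mean-field theory therefore fails exactly when $32(1-\rho)(3\rho-2)^2>1$, that is, for $0.798\lesssim\rho\lesssim0.960$. Two densities examined in [1], $4/5$ and $5/6$, lie in this window. The limits there are $75/128$ and $3/8$, instead of $3/5$ and $1/2$.

The mechanism is simple. Pack all but two of the holes into a jammed crystal of spacing three. This leaves a hole-free cavity of length $(3\rho-2)L$, in which the last two holes diffuse as a doublon. Nothing else moves until the doublon reaches the crystal, and its Dirichlet eigenvalue is the second entry in (1). The picture resembles the trap-free regions of Lifshitz and of Donsker and Varadhan [9]. Most of our work goes into proving that there is no third kind of slow state.

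## 2. Preliminaries – model, results, tools

### 2.1 The model and its Hamiltonian

The sites are $\Gamma/L\Gamma$, and there are $V=L^d$ of them.

- On the *ladder*, $d=1$, $\Gamma=\mathbb Z$, and the triangles are $\{x,x+1,x+2\}$.
- On the *lattice*, $d=2$, and $\Gamma$ is the triangular lattice of unit spacing with its elementary triangles.

In a triangle containing exactly one particle, the particle hops to each of the other two sites at rate $1/2$.

A configuration is a set $\xi$ of $n$ **holes**, with indicators $\xi_x$. Except in Section 6, $n/V\to\epsilon=1-\rho\in(0,1)$. A *bond* $e$ is a pair of sites in a common triangle, and $m_e$ is its midpoint. There are $b=d+1$ bonds per site. A *doublon* is a bond $e\subset\xi$. We write $K$ for the number of doublons and $K_W$ for the number inside a region $W$. The jammed configurations are those with $K=0$.

Inner products refer to the uniform measure $\mathbb P$ on all $Z=\binom Vn$ configurations. For a function $u$ on bonds and a triangle $t$, put

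$$
\mathfrak e_t(u)=\tfrac12\sum_{\{e,e'\}\text{ in }t}|u(e)-u(e')|^2 .
$$

The Hamiltonian $H\ge0$ is minus the generator. Its quadratic form is

$$
\mathcal E(f)=\langle f,Hf\rangle=\frac1Z\sum_{\omega}\ \sum_{t:\,t\cap\omega=\emptyset}\mathfrak e_t\big(f(\omega\cup\cdot)\big),
\tag{2}
$$

where the *background* $\omega$ runs over sets of $n-2$ holes. Keeping only triangles inside $W$ defines $\mathcal E_W$ and $H_W$. A sequence $f=f_L$ is *low-energy* if $\|f\|$ and $L^2\mathcal E(f)$ are bounded.

Write $e\sim e'$ for distinct bonds of one triangle. A *cell* consists of one triangle from each translation class. Direct inspection gives, for every vector $a$,

$$
\sum_{e':\,e'\sim e}(m_{e'}-m_e)=0,\qquad
\frac12\sum_{t\in\text{cell}}\ \sum_{\{e,e'\}\text{ in }t}\big(a\cdot(m_{e'}-m_e)\big)^2=bD_2|a|^2 .
\tag{3}
$$

Here $D_2=3/8$ on the ladder and $D_2=1/8$ on the lattice. The mean-field constant is $D=4bD_2\epsilon$, which equals $3\epsilon$ and $\frac32\epsilon$ respectively.

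### 2.2 Definitions and results

Let $\mathbb T=\mathbb R^d/\Gamma$, with its measure $|\cdot|$ normalized to one, and let $\Gamma^*$ be the reciprocal lattice. Three quantities enter the answer.

*Boson levels.* For a finite multiset $\mathbf p$ of nonzero vectors in $\Gamma^*$, possibly empty, let $\mu_{\mathbf p}=\sum_{p\in\mathbf p}|p|^2$. List these numbers, over the multisets with sum $q$, as $\mu_{q,1}\le\mu_{q,2}\le\cdots$.

*The best cavity.* For $0<v<1$, let

$$
\lambda(v)=\inf\left\{\frac{\int|\nabla u|^2}{\int|u|^2}:\ 0\ne u\in H^1(\mathbb T),\ |\{u\ne0\}|\le v\right\}.
$$

Set $E_*=D_2\lambda(3\rho-2)$ if $\rho>2/3$, and $E_*=\infty$ otherwise.

*The jammed entropy.* Let $\Xi_R(z)=\sum z^{|\omega|}$, summed over doublon-free sets in a box of side $R$. By subadditivity, $R^{-d}\log\Xi_R(z)$ converges to its infimum $\Phi(z)$. Put

$$
s(a)=\inf_{z>0}\,[\Phi(z)-a\log z].
$$

This function is concave, hence continuous, on $(0,1/3)$. It is positive there because $\Phi(z)\ge\frac13\log(1+z)$.

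Let $E_{q,1}\le E_{q,2}\le\cdots$ be the eigenvalues of $H$ at momentum $q/L$, **restricted to unjammed configurations**.

**Theorem 1.** *In both geometries, for every $\rho\in(0,1)$, $q\in\Gamma^*$ and $j\ge1$,*

$$
\lim_{L\to\infty}L^2E_{q,j}=\min\{D\mu_{q,j},\,E_*\}.
$$

*If $q$ depends on $L$ and $\mathrm{dist}(q,L\Gamma^*)\to\infty$, the limit is $E_*$.*

**Theorem 2.** *Let $\mathcal N_L(E)$ count the eigenvalues at most $E/L^2$ in the whole unjammed sector. For $0<v<3\rho-2$,*

$$
\lim_{L\to\infty}\frac1V\log\mathcal N_L\big(D_2\lambda(v)\big)=(1-v)\,s\!\left(\frac{1-\rho}{1-v}\right).
$$

On the ladder, $\lambda(v)=\pi^2/v^2$ and $\mu_{2\pi m,1}=4\pi^2|m|$. This gives (1), and shows that the cascade prediction holds up to $E_*$ and saturates there. The entropy is the one found in [1]:

$$
s(a)=(1-2a)\log(1-2a)-a\log a-(1-3a)\log(1-3a).
$$

On the lattice, $L^2\,\mathrm{gap}\to\min\{8\pi^2(1-\rho),E_*\}$. A circular cavity fits when $3\rho-2\le\pi/(2\sqrt3)$, and it gives

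$$
E_*\le\frac{\pi j_0^2}{4\sqrt3\,(3\rho-2)},
$$

where $j_0$ is the first zero of the Bessel function $J_0$. So the mean-field gap is wrong at least for $0.705\le\rho\le0.962$. Discs minimize perimeter in this torus up to Euclidean area $1/\pi$ [10]. By symmetrization, the bound is therefore an equality for $3\rho-2\le2/(\pi\sqrt3)$.

### 2.3 Tools

A *box* is an interval of at least three sites, or a lattice parallelogram with at least two sites per side. Constants may depend on $\rho$.

**Lemma 1.** *Two configurations in a box, with the same number of holes and at least one doublon each, are connected by moves inside the box.*

*Proof.* The claim holds for a triangle. Build the box one site at a time, so that each new site completes a triangle and every bond present lies in a triangle present. On the lattice, take the first two rows in zigzag order and then proceed row by row.

Suppose the claim holds for $W$, and add a site $w$. Moves preserve the existence of a doublon. Unless all sites are holes, it therefore suffices to bring a particle to $w$. Assume $w$ is a hole.

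If $W$ contains a doublon, choose triangles $\{w,y,z\}$ and $\{x,y,z\}\subset W$. By induction, put holes on $x,y$ and a particle on $z$, which can then hop to $w$. If $W$ contains no doublon, some doublon $\{w,y\}$ lies in a triangle $\{w,y,z\}$. Then $z$ carries a particle, which can hop to $w$. ∎

Let $P_W$ average over the classes of configurations connected by moves in $W$. For a box with at most $M$ sites, Lemma 1 provides paths of length at most $2^M$, so

$$
\frac1Z\sum_{(\xi,\xi')}|f(\xi)-f(\xi')|^2\le C_M\mathcal E_W(f),\qquad
\|f-P_Wf\|^2\le C_M\mathcal E_W(f).
\tag{4}
$$

The sum is over pairs that agree outside $W$ and both have a doublon in $W$.

We also use three standard equilibrium facts. Let $\nu$ be the product measure of hole density $n/V$, let $\bar\xi_x=\xi_x-n/V$, and let $\chi=\epsilon(1-\epsilon)$.

**(a) Moments.** Suppose the $X_x$ are uniformly bounded, have $\nu$-mean zero, and depend only on sites within a fixed distance of $x$. Then for every $r<\infty$,

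$$
\Big\|V^{-1/2}\sum_xX_x\Big\|_{L^r(\mathbb P)}\le C_r\Big(V^{-1}\sum_{x,y}|\nu(X_x\overline{X_y})|\Big)^{1/2}+o(1).
\tag{5}
$$

Indeed, split the sum into two parts, each involving at most $2V/3$ sites. On such sets of sites $\mathbb P\le C\nu$ by Stirling's formula. In an even moment under $\nu$, only pairings survive as $V\to\infty$.

**(b) Central limit theorem.** For piecewise continuous $\varphi$, the variables $(\chi V)^{-1/2}\sum_x\varphi(x/L)\bar\xi_x$ converge jointly to white noise on $\mathbb T$ with its zero mode removed. This is the central limit theorem for sampling without replacement. By (5), all moments converge.

**(c) Unconstrained exchanges.** Let $\nabla_{xy}h$ be the change of $h$ when sites $x,y$ are exchanged, and set

$$
\mathcal D_\Lambda(h)=|\Lambda|^{-1}\sum_{x,y\in\Lambda}\|\nabla_{xy}h\|^2 .
$$

At fixed hole number in $\Lambda$, this form has eigenvalues $4j(|\Lambda|+1-j)/|\Lambda|$ with $j\le|\Lambda|/2$. The eigenspaces with $j\le r$ span the polynomials of degree at most $r$ in the $\xi_x$ [11]. If $h_{\le r}$ is the projection on those polynomials, then

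$$
\mathcal D_\Lambda(h)\ge(r+1)\|h-h_{\le r}\|^2 .
\tag{6}
$$

For the whole torus write $\mathcal D$. Lee and Yau [12] proved that $\mathrm{Ent}_{\mathbb P}(|h|^2)\le C\,\mathcal D(h)$ when $n/V$ stays away from $0$ and $1$.

## 3. Many doublons and the mean-field levels

### 3.1 Free bosons

For nonzero $p\in\Gamma^*$, let

$$
Y_p=(\chi V)^{-1/2}\sum_xe^{ip\cdot x/L}\xi_x .
$$

Let $\Psi_{\mathbf p}$ be the Wick product of the $Y_p$, $p\in\mathbf p$, formed and normalized with the limiting contraction $\delta_{p,-p'}$. It has momentum $\sum p/L$. By (b), these states are asymptotically orthonormal.

**Lemma 2.** *Each $\Psi_{\mathbf p}$ is low-energy, and every low-energy $f$ satisfies*

$$
\langle f,(L^2H-D\mu_{\mathbf p})\Psi_{\mathbf p}\rangle\to0 .
$$

The proof adapts the usual Boltzmann–Gibbs argument for gradient systems [6, 13].

*Proof.* For any function $\varphi$ on sites,

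$$
-H\sum_x\varphi_x\xi_x=\sum_{e=\{y,z\}}\xi_y\xi_z\sum_{t=e\cup\{x\}}\Big(\varphi_x-\tfrac12\varphi_y-\tfrac12\varphi_z\Big).
$$

No factor $1-\xi_x$ is needed, because the three terms cancel on a triangle with three holes.

Take $\varphi_x=e^{ip\cdot x/L}$ and expand around $m_e$. The first order vanishes by (3). The inner sum is then $-L^{-2}(a_e+O(1/L))e^{ip\cdot m_e/L}$, where

$$
a_e=\tfrac12\sum_{t=e\cup\{x\}}\big[(p\cdot(x-m_e))^2-(p\cdot(y-m_e))^2\big].
$$

The coefficient, including its error term, depends only on the translation class of $e$. Summed over the classes, $a_e$ gives $\frac32|p|^2$ on the ladder and $\frac34|p|^2$ on the lattice. Both equal $D|p|^2/(2\epsilon)$. Writing $\xi=n/V+\bar\xi$ and using (5), we obtain, in every $L^r$,

$$
L^2HY_p=D|p|^2Y_p+R_p+o(1),\qquad
R_p=(\chi V)^{-1/2}\sum_{e=\{y,z\}}a_ee^{ip\cdot m_e/L}\bar\xi_y\bar\xi_z .
$$

One move changes $Y_p$ by $\Delta Y_p=O(V^{-1/2}L^{-1})$. Hence every fixed polynomial $F$ in the $Y_p$ is low-energy, and third-order terms in the Taylor expansion of $L^2HF$ are negligible. The second-order coefficients are $\frac{L^2}4\sum_{\text{moves}}\Delta Y_p\Delta Y_{p'}$. By (5) and (3), they converge in every $L^r$ to $D|p|^2\delta_{p,-p'}$. Thus

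$$
L^2HF=D\sum_p|p|^2\big(Y_p\partial_p-\partial_p\partial_{-p}\big)F+\sum_pR_p\,\partial_pF+o(1).
$$

The Wick product $\Psi_{\mathbf p}$ is an eigenfunction of the first operator, with eigenvalue $D\mu_{\mathbf p}$. It remains to show that $\langle f,GR_p\rangle\to0$ for every polynomial $G$.

Tile all but $o(V)$ sites by boxes $W$ of fixed side $\ell$, and put $g_W=\sum_{e\subset W}a_e\bar\xi_y\bar\xi_z$. By (5),

$$
R_p=(\chi V)^{-1/2}\sum_W\varphi_Wg_W+O(\ell^{-1/2})+o(1)\quad\text{in }L^4,
$$

with constant phases $\varphi_W$. Decompose $g_W=P_Wg_W+H_Wu_W$, where $|u_W|\le C_\ell$. By Cauchy–Schwarz, the terms $H_Wu_W$ contribute at most

$$
C_\ell\big(\|G\|\,\mathcal E(f)^{1/2}+\|f\|\,\mathcal E(G)^{1/2}\big)\to0 .
$$

Given the number of holes in $W$, the mean of $\bar\xi_y\bar\xi_z$ is

$$
\frac{(\sum_W\bar\xi)^2-\sum_W\bar\xi^2}{|W|(|W|-1)} .
$$

So the conditional mean of $g_W$ is bounded in $L^2(\nu)$, uniformly in $\ell$. By Lemma 1, it differs from $P_Wg_W$ by at most $C|W|\,\nu(K_W=0)^{1/2}$ in $L^2(\nu)$, which is exponentially small. By (5), the terms $P_Wg_W$ therefore contribute $O(\ell^{-d/2})+o(1)$. Let $L\to\infty$ and then $\ell\to\infty$. ∎

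### 3.2 Completeness when doublons are plentiful

We first use a doublon as a carrier, in the spirit of the path arguments of [5, 8].

**Lemma 3.** *Let $\Lambda$ be the torus, with $\ell=L$, or a box with sides between $\ell\ge4$ and $2\ell$. For $k\ge24$,*

$$
\frac1{|\Lambda|}\sum_{x,y\in\Lambda}\|\mathbf 1_{K_\Lambda\ge k}\nabla_{xy}f\|^2\le C\,\frac{\ell^2|\Lambda|}{k}\,\mathcal E_\Lambda(f).
$$

*Proof.* Fix $x\ne y$ and a bond $e$ avoiding both, and place a labelled token on every site. Slide a window of side four through $\Lambda$ by unit steps, one coordinate at a time, from $e$ to $x$ and then to $y$. Call its positions $W_1,W_2,\dots$.

At step $i$, permute the tokens in $W_i$ so that the two tokens from $e$ form a bond in $W_i\cap W_{i+1}$. Once the token from $x$ or from $y$ has entered the window, carry it along too. When both have entered, exchange them and undo all earlier permutations. The net effect is the transposition of $x$ and $y$.

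These $O(\ell)$ permutations depend only on $(e,x,y)$. If $e\subset\xi$, each acts in a window that contains a doublon before and after. By Cauchy–Schwarz and (4),

$$
\|\mathbf 1_{e\subset\xi}\nabla_{xy}f\|^2\le C\ell\sum_i\mathcal E_{W_i}(f).
$$

At most twelve bonds touch $x$ or $y$, so $\mathbf 1_{K_\Lambda\ge k}\le\frac2k\sum_e\mathbf 1_{e\subset\xi}$, summed over the other bonds of $\Lambda$. A given window is used by at most $C|\Lambda|^3\ell^{1-d}$ triples $(e,x,y)$. Summing proves the lemma. ∎

Cut the torus into $B^d$ nearly equal blocks, with $B\ge2$. Let $\mathcal P_B$ be the space of polynomials of degree at most $B^2$ in the hole numbers of the blocks, and let $\Pi_B$ project on it. Its dimension is bounded as $L\to\infty$.

**Lemma 4.** *If $\|f\|^2$ and $L^2\mathcal E(f)$ are at most $A$, then for fixed $B$ and $k\ge48$,*

$$
\|\mathbf 1_{K>k}f\|\le\|\Pi_Bf\|+C_A\big(B^{-1}+(B^d/k)^{1/2}\big)+o(1).
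$$

*Proof.* Let $\theta$ be $0$ on $[0,1]$, $1$ on $[2,\infty)$, and linear in between. With $c=\epsilon^2/8$, define

$$
\phi=\prod_{\text{blocks }\Lambda}\theta\big(K_\Lambda/(c|\Lambda|)\big),\qquad g=\theta(2K/k)f,\qquad h=\phi f .
$$

Then $\mathbf 1_{K>k}|f|\le\mathbf 1_{\phi\ne1}|g|+|h|$.

Each block contains about $|\Lambda|/2$ disjoint bonds, and $\mathbb P\le(V+1)\nu$. A binomial tail bound gives $\mathbb P(\phi\ne1)\le e^{-c'V/B^d}$ for large $L$. An exchange alters $K$ by a bounded amount, so Lemma 3 gives $\mathcal D(g)\le C_AV/k$. The entropy inequality and the Lee–Yau bound now yield

$$
\|\mathbf 1_{\phi\ne1}g\|^2\le\frac{\mathrm{Ent}(|g|^2)+A\log2}{-\log\mathbb P(\phi\ne1)}\le\frac{C_AB^d}k+o(1).
$$

Next, an exchange alters $\phi$ by at most $C_B/V$. Where $\phi\neq0$, we have $K\ge cV$ and $K_\Lambda\ge c|\Lambda|$ in every block. Applying Lemma 3 to the torus and to the blocks gives

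$$
\mathcal D(h)\le C_A+o(1),\qquad \sum_\Lambda\mathcal D_\Lambda(h)\le C_AB^{-2}+o(1).
$$

By (6), two projections each move $h$ by at most $C_A/B+o(1)$. One projects on degree at most $B^2$. The other averages over permutations within blocks, and is a product of commuting one-block projections. The two commute, and their product has range in $\mathcal P_B$. Hence $\|h-\Pi_Bh\|\le C_A/B+o(1)$.

Finally, $B^d-1$ of the normalized block numbers have a nondegenerate Gaussian limit, by (b). So the $L^4$ and $L^2$ norms are uniformly equivalent on $\mathcal P_B$, and

$$
\|\Pi_B(h-f)\|\le C_{A,B}\,\mathbb P(\phi\ne1)^{1/4}\to0.\qquad ∎
$$

## 4. Large densities and almost jammed configurations

### 4.1 A doublon in a cavity

**Lemma 5.** *The function $\lambda$ is positive, strictly decreasing and left-continuous. The infimum $\lambda(v)$ is approached by smooth functions whose closed support has measure less than $v$.*

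*Proof.* By Rellich's theorem and Fatou's lemma, there is a minimizer $u\ge0$. It is not constant, so $\lambda(v)>0$.

Suppose $\lambda(v')=\lambda(v)$ for some $v'>v$. Then $u$ can be varied freely in any small ball, so $-\Delta u=\lambda(v)u$ on all of $\mathbb T$. Integrating gives a contradiction.

For $t>0$ we have $|\{u\ge t\}|<v$. Otherwise $\min(u,t)$ would be a nonconstant $H^1$ function with only two values. Take smooth $u_i\to u$ in $H^1$. Choose a smooth $\vartheta$ that vanishes below $2t$, with $0\le\vartheta'\le1$ and $\vartheta(x)\ge x-3t$. For large $i$, the support of $\vartheta(u_i)$ has measure less than $v$. Letting $i\to\infty$ and then $t\to0$ gives the approximation, and with it left-continuity. ∎

**Lemma 6.** *Let $0<v<1-3\epsilon$ and $E>D_2\lambda(v)$. Then*

$$
\liminf V^{-1}\log\mathcal N_L(E)\ge(1-v)\,s\big(\epsilon/(1-v)\big).
$$

*Moreover, for each $j$ and all large $L$, we have $L^2E_{q,j}\le E$ for every $q$.*

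*Proof.* Choose a smooth $u$ as in Lemma 5, with $D_2\int|\nabla u|^2<E\int u^2$. For large fixed $R$ and small $c>0$, we can place $m$ boxes of side $R$ with the following properties:

- no bond joins two boxes;
- all boxes are at distance at least $cL$ from $L\,\mathrm{supp}\,u$;
- $mR^d/V\to1-v$.

For each jammed background $\omega$ contained in these boxes, put $f_\omega(\omega\cup e)=u(m_e/L)$, and let $f_\omega$ vanish on all other configurations.

Every configuration in the support of $f_\omega$ or $Hf_\omega$ has exactly one doublon, and removing it leaves $\omega$. So different backgrounds give states that are orthogonal and are not coupled by $H$. By (2) and (3), their common rescaled energy $L^2\mathcal E(f_\omega)/\|f_\omega\|^2$ tends to $D_2\int|\nabla u|^2/\int u^2<E$.

The number of backgrounds is the coefficient of $z^{n-2}$ in $\Xi_R(z)^m$. Put $a=\epsilon/(1-v)<1/3$. The polynomial $\Xi_R$ has positive coefficients and degree at least $R^d/3>aR^d$. The local limit theorem therefore shows that this number is

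$$
\exp\Big(m\inf_{z>0}\big[\log\Xi_R(z)-aR^d\log z\big]+o(V)\Big)\ge e^{V(1-v)s(a)+o(V)} .
$$

The min–max principle gives the first claim.

For the second, use backgrounds with at least two holes in every box and one further hole at distance about $cL/2$ from $L\,\mathrm{supp}\,u$. That hole is the only one with no other hole within distance $2R$, so no nonzero translation fixes the background. There are exponentially many such backgrounds, so we can choose $j$ of them in different translation orbits. Fourier sums of the translates of the corresponding $f_\omega$ give $j$ orthogonal, uncoupled trial states at every momentum. ∎

### 4.2 No state with few doublons does better

Let $\omega_L$ be backgrounds with $K(\omega_L)$ bounded, and regard their indicators as step functions on $\mathbb T$. Along a subsequence they converge weakly to a *profile* $\varrho$, with $\int\varrho=\epsilon$. All but boundedly many triangles contain at most one hole, so $0\le\varrho\le1/3$. Hence

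$$
|\{\varrho=0\}|\le1-3\epsilon .
\tag{7}
$$

For fixed $R$, the indicator of the $R$-neighbourhood of $\omega_L$ is at most a sum of boundedly many translates of the indicator of $\omega_L$. Consequently,

$$
\big|\{x\in\mathbb T:\ \varrho(x)=0,\ \mathrm{dist}(Lx,\omega_L)\le R\}\big|\to0 .
\tag{8}
$$

**Lemma 7.** *Fix $k$. Let $f$ be low-energy and vanish on jammed configurations. Suppose $\|\mathbf 1_{K\le k}f\|^2\to\alpha>0$ and $L^2\mathcal E(f)\to E$. For every $\eta>0$ there are, along a subsequence, backgrounds $\omega_L$ with $K(\omega_L)\le k$ and $f(\omega_L\cup\cdot)\not\equiv0$, whose profile satisfies*

$$
v_0:=|\{\varrho=0\}|>0,\qquad (1+\eta)E\ge\alpha D_2\lambda(v_0).
$$

*Proof.* **Step 1: a doublon wavefunction for each background.** Write $\sum'$ for $Z^{-1}\sum_{\omega:\,K(\omega)\le k}$. For such an $\omega$ and a bond $e$, let $\hat e$ be a nearest bond disjoint from $\omega$. It lies within distance $C_k$ of $e$, since every doublon-free triangle contains such a bond. Define

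$$
u_\omega(e)=f(\omega\cup\hat e),\qquad N_\omega=\sum_e|u_\omega(e)|^2,
$$

$$
F_\omega=L^2\sum_{t:\,t\cap\omega=\emptyset}\mathfrak e_t(u_\omega),\qquad
\tilde F_\omega=L^2\sum_{\text{all }t}\mathfrak e_t(u_\omega).
$$

The configurations $\omega\cup\hat e$ have $K\le k+11$, and each arises from at most $C_k$ pairs $(\omega,e)$. Every configuration with $1\le K\le k$ arises. Using also (2) and (4), we get

$$
\alpha+o(1)\le{\sum}'N_\omega\le C_k\|f\|^2,\qquad
{\sum}'F_\omega\le L^2\mathcal E(f),\qquad
{\sum}'\tilde F_\omega\le C_kL^2\mathcal E(f).
\tag{9}
$$

**Step 2: the wavefunction vanishes where holes have positive density.** Let $w_\omega(e)$ be the density of $\omega$ in the box of side $\ell$ centred at $e$, and put $M_\omega=\sum_ew_\omega(e)|u_\omega(e)|^2$. We claim that

$$
\lim_{\ell\to\infty}\limsup_{L\to\infty}{\sum}'M_\omega=0 .
\tag{10}
$$

For $\delta>0$ and a box $W$ of side $\ell$, define

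$$
S_W=\{K\le k+11,\ K_W\ge1,\ |\xi\cap W|\ge\delta|W|\}.
$$

For large $\ell$, summing over all positions of $W$,

$$
{\sum}'M_\omega\le C_k\delta\|f\|^2+C_k\sum_W\|\mathbf 1_{S_W}f\|^2 .
$$

By (4) and Jensen's inequality,

$$
\|\mathbf 1_{S_W}f\|^2\le C_\ell\,\mathcal E_W(f)+2\big\langle f,(P_W\mathbf 1_{S_W})f\big\rangle .
$$

The first terms sum to $o(1)$ as $L\to\infty$.

For the second terms, fix a number of holes in $W$ that is at least $\delta|W|$. By a binomial tail bound, only an exponentially small fraction of their arrangements has $K_W\le k+11$. By Lemma 1, $P_W$ averages over all arrangements with a doublon. Hence $P_W\mathbf 1_{S_W}\le e^{-c_\delta|W|}$ for large $\ell$.

Furthermore, $P_W\mathbf 1_{S_W}$ vanishes unless $K_W\ge1$ and $K\le k+11+6|W|$. Each doublon lies in at most $|W|$ boxes, so

$$
\sum_WP_W\mathbf 1_{S_W}\le\ell^d\,(k+11+6\ell^d)\,e^{-c_\delta\ell^d}.
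$$

Letting $L\to\infty$, then $\ell\to\infty$, then $\delta\to0$ proves (10).

**Step 3: choosing one background.** Let $\ell=o(L)$ and $\kappa$ diverge so slowly that $\kappa\sum'M_\omega\to0$. By (9) and averaging, some $\omega=\omega_L$ has $N_\omega>0$ and

$$
F_\omega+\frac{\eta}{C_k}\tilde F_\omega+\kappa M_\omega\le\Big(\frac{(1+\eta)E}{\alpha}+o(1)\Big)N_\omega .
\tag{11}
$$

Rescale $u_\omega$ so that $N_\omega=bV$. Then $\tilde F_\omega=O(V)$, which is a discrete $H^1$ bound on the whole torus.

By the discrete Rellich theorem, along a subsequence the step functions defined by $u_\omega$ on the $b$ classes of bonds converge in $L^2(\mathbb T)$. They have a common limit $u\in H^1$, with $\int|u|^2=1$. We may also assume that $\omega_L$ has a profile $\varrho$, which is then the weak limit of $w_\omega$ too. Since $M_\omega=o(V)$, we get $\int\varrho|u|^2=0$. So $u$ vanishes outside $U=\{\varrho=0\}$, and $v_0=|U|>0$.

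**Step 4: the sharp constant.** On each cell, define

$$
\mathbf G_L=\frac L2\sum_{t\in\text{cell}}\ \sum_{\{e,e'\}\text{ in }t}\big(u_\omega(e')-u_\omega(e)\big)(m_{e'}-m_e).
$$

By Cauchy–Schwarz and (3), the cell contributes at least $|\mathbf G_L|^2/(bD_2)$ to $\tilde F_\omega$. So $\mathbf G_L$ is bounded in $L^2(\mathbb T)$.

For a smooth vector field $\mathbf a$, summation by parts gives

$$
\int\mathbf a\cdot\mathbf G_L=-\frac L{2V}\sum_eu_\omega(e)\sum_{e'\sim e}\mathbf a\Big(\frac{m_e+m_{e'}}{2L}\Big)\cdot(m_{e'}-m_e)+o(1).
$$

Expand $\mathbf a$ around $m_e/L$. By the two identities in (3), the right side tends to $-bD_2\int u\,\mathrm{div}\,\mathbf a$. Hence $\mathbf G_L$ converges weakly to $bD_2\nabla u$.

Now set $\mathbf G_L$ to zero on the cells that meet $\omega$. By (8), this does not change its weak limit on $U$. The remaining cells are all counted in $F_\omega$, and $\nabla u=0$ almost everywhere outside $U$. Weak lower semicontinuity gives

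$$
\liminf F_\omega/N_\omega\ge D_2\int|\nabla u|^2\ge D_2\lambda(v_0).
$$

Together with (11), this proves the lemma. ∎

## 5. Assembling the spectrum

Jammed configurations have exponentially small probability, and $H$ commutes with $\mathbf 1_{K\ge1}$. We may therefore multiply each $\Psi_{\mathbf p}$ by this indicator without affecting Lemma 2 or asymptotic orthonormality.

### 5.1 Individual levels

*Proof of Theorem 1.* When $\mathrm{dist}(q,L\Gamma^*)\to\infty$, read $\mu_{q,j}=\infty$. The upper bound $D\mu_{q,j}$ follows from Lemma 2 and the min–max principle. The upper bound $E_*$ follows from Lemma 6 and the left-continuity of $\lambda$.

For the lower bound, pass to a subsequence on which $L^2E_{q,j}$ has a finite limit. Choose a unit vector $f$ in the span of the first $j$ eigenvectors. For fixed $q$, take it orthogonal to the first $j-1$ boson states of that momentum.

Along a further subsequence, all the limits $c_{\mathbf p}=\lim\langle\Psi_{\mathbf p},f\rangle$ exist. They vanish unless $\mathbf p$ has sum $q$ and $\mu_{\mathbf p}\ge\mu_{q,j}$. Put $g=f-\sum c_{\mathbf p}\Psi_{\mathbf p}$, where the sum runs over finite sets that exhaust all multisets sufficiently slowly with $L$. By Lemma 2,

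$$
\|g\|^2=1-\sum|c_{\mathbf p}|^2+o(1),\qquad
L^2\mathcal E(f)=D\sum\mu_{\mathbf p}|c_{\mathbf p}|^2+L^2\mathcal E(g)+o(1),
\tag{12}
$$

and $g$ is asymptotically orthogonal to every polynomial in the $Y_p$.

By (5), each normalized block number is approximated in every $L^r$ by finite combinations of the $Y_p$. Hence $\|\Pi_Bg\|\to0$ for every $B$. Lemma 4 then gives

$$
\lim_{k\to\infty}\limsup_{L\to\infty}\|\mathbf 1_{K>k}g\|=0 .
$$

Pass to a subsequence on which $\|g\|^2\to\beta$, and suppose $\beta>0$. Apply Lemma 7 with large $k$ and small $\eta$. By (7), we must have $\epsilon<1/3$, and

$$
\liminf L^2\mathcal E(g)\ge\beta D_2\lambda(1-3\epsilon)=\beta E_* .
$$

Whether or not $\beta$ vanishes, (12) now gives $\liminf L^2\mathcal E(f)\ge\min\{D\mu_{q,j},E_*\}$. Since $\mathcal E(f)\le E_{q,j}$, the proof is complete. ∎

### 5.2 Counting the levels

*Proof of Theorem 2.* For the lower bound, apply Lemma 6 with $v'$ slightly larger than $v$, so that $\lambda(v')<\lambda(v)$. Then let $v'\downarrow v$.

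For the upper bound, fix $v'<v$ and choose $\eta>0$ with $(1-\eta)\lambda(v')>(1+\eta)\lambda(v)$. By Lemma 4, we can choose $B$ and then $k$ so that

$$
\|\mathbf 1_{K\le k}f\|^2\ge1-\eta+o(1)
$$

for every unit vector $f\perp\mathcal P_B$ with $L^2\mathcal E(f)\le D_2\lambda(v)$.

Tile all but $o(V)$ sites by boxes of side $R$. Let $\mathcal T$ be the set of backgrounds with $K\le k$ that have no hole in at least a fraction $v'$ of the boxes. We claim that, for large $L$,

$$
\mathcal N_L\big(D_2\lambda(v)\big)\le\dim\mathcal P_B+bV|\mathcal T| .
\tag{13}
$$

Otherwise, for infinitely many $L$, the spectral subspace contains a unit vector $f\perp\mathcal P_B$ that vanishes on every $\omega\cup e$ with $\omega\in\mathcal T$. The backgrounds supplied by Lemma 7 then lie outside $\mathcal T$, so (8) forces $v_0\le v'$. Lemma 7 gives $(1+\eta)\lambda(v)\ge(1-\eta)\lambda(v')$, a contradiction.

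Deleting at most $k$ holes makes a member of $\mathcal T$ jammed. Choosing first the hole-free boxes and then the contents of the others, we obtain, for each $z>0$,

$$
|\mathcal T|\le e^{o(V)}\,2^{V/R^d}\,z^{-n}\,\Xi_R(z)^{(1-v')V/R^d}.
$$

Insert this in (13), let $L\to\infty$ and then $R\to\infty$, and optimize over $z$. The exponent is at most $(1-v')s(\epsilon/(1-v'))$. Finally let $v'\uparrow v$. ∎

### 5.3 Why transport does not see the band

The spectral measure $\sigma_L$ of $L^2H$ in the state $Y_p$ has bounded mean. Apply Lemma 2 to $f=F(L^2H)Y_p$, with $F$ real, continuous and compactly supported. It gives $\int F(E)(E-D|p|^2)\,d\sigma_L\to0$. So $\sigma_L$ concentrates at $D|p|^2$, and

$$
\langle Y_p,e^{-tL^2H}Y_p\rangle\to e^{-D|p|^2t}
$$

at every density, in agreement with [2].

When $E_*$ lies below the first diffusive level, Lemma 2 shows that the slowest nonconstant eigenvector is asymptotically orthogonal to every polynomial in the density modes. By Lemma 4, it lives on configurations with $O(1)$ doublons. These have exponentially small equilibrium weight, but they belong to the unjammed sector and determine its gap.

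## 6. Near maximum density: three holes

For a fixed number $n\ge3$ of holes on the ladder, Ref. [1] proposed a lowest level $c_nQ^2/L$ at momentum $Q=2\pi/L$, with $c_n=\frac38\lfloor n/2\rfloor$. This fails already for $n=3$.

**Proposition 3.** *For three holes, the lowest unjammed level at momentum $Q$ is $(\frac25+o(1))\,Q^2/L$.*

*Proof.* Modulo translations, the unjammed configurations form a graph with $2L+O(1)$ vertices. Label three nearby holes by the numbers of particles in the two gaps between them. The *core* of the graph consists of the triangles of moves $(00,10,01)$ and $(01,11,02)$ and their mirror images. In the two triangles listed, the centre of mass of the holes decreases by $1/3$ from each entry to the next. The rest of the graph is a chain joining $02$ to $20$, along which the doublon travels and the third hole stays fixed.

Let $X$ be the position of that hole on the chain, and the centre of mass on the other vertices. A state of momentum $Q$ is $e^{iQX}\psi$, with $\psi$ a function on the graph. Its energy is the ratio of

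$$
\tfrac12\sum_{\text{edges}}|e^{iQ\Delta X}\psi'-\psi|^2
\tag{14}
$$

to $\sum|\psi|^2$. The increments $\Delta X$ are bounded and vanish outside the core. Define

$$
\sigma=\min_\phi\ \tfrac12\sum_{\text{core}}(\Delta X+\Delta\phi)^2 .
$$

Extend a minimizer $\phi$ linearly along the chain and take $\psi=e^{iQ\phi}$. Then (14) equals $(\sigma+o(1))Q^2$.

Conversely, normalize the ground state by $\max|\psi|=1$. The upper bound implies $\sum|\Delta\psi|^2=O(Q^2)$, so $\psi$ is constant up to $O(Q\sqrt L)=o(1)$. On the core, $\psi=\psi(00)(1+iQ\phi)$ with $\phi$ complex and bounded. Hence (14) is at least $(\sigma+o(1))Q^2$. The level is therefore $(\sigma/2+o(1))Q^2/L$.

To compute $\sigma$, use convexity and reflection symmetry. They let us take $X+\phi$ to be the centre of mass plus an offset, equal to $0$ on $00$ and $11$, to $\pm u$ on $01,10$, and to $\pm w$ on $02,20$. Then

$$
\sigma=\min_{u,w}\Big[2(\tfrac13+u)^2+(\tfrac13-2u)^2+(\tfrac23-u)^2+(\tfrac13-w)^2+(\tfrac23+u-w)^2\Big].
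$$

The minimum is at $u=1/15$, $w=8/15$, and equals $4/5$. ∎

## 7. Conclusions and further work

At fixed density, the low-lying spectrum has two ingredients: free density waves, and doublons confined by a jammed background. The jamming density $2/3$ is where the second ingredient first appears on the diffusive scale. Above it, the number of levels is bounded below $E_*/L^2$ and exponentially large beyond. The gap measures the diffusion constant only as long as the first density wave lies at or below this edge.

Several questions remain. On the lattice, we know $E_*$ in closed form only for small cavities, and otherwise through its variational definition. The theorems do not cover a hole density that vanishes with $L$, and the constants $c_n$ for $n\ge4$ are not determined here. The argument rests on a mobile cluster and a maximal jammed density, so we expect similar bands in other closed noncooperative lattice gases, but we have not proved this.
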